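\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nonsec}[equation]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\overline{\mathbb{R}}^n}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\pa}{\partial}

\begin{document}
\title[Completeness of the modulus metric]
{A short proof of the completeness criterion for the modulus metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugawa, Vuorinen and Zhang showed that the modulus metric of a domain
$G\subset\Sn$, $n\ge2$, is complete, or equivalently proper, exactly when
Martio's M-condition holds at every boundary point. We give a short proof.
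It rests on one lemma, by which a boundary point where the M-condition or
properness fails is the endpoint of a straight segment in $G$ whose terminal
pieces have arbitrarily small capacity.
\end{abstract}
\maketitle

\section{Introduction}

The hyperbolic metric of a plane domain is both conformally invariant and
complete. For a domain $G$ in $\Sn=\R^n\cup\{\infty\}$, $n\ge2$, one
substitute for it is the modulus metric $\mu_G$ \cite{Vu,HKV}. This metric
is conformally invariant by construction, but its completeness depends on
how thick the boundary is. T.~Sugawa, M.~Vuorinen and T.~Zhang found that the
relevant notion of thickness is the M-condition of O.~Martio \cite{Mar}.
The definitions are recalled in Sections 3 and 4. A metric space is
\emph{proper} if all its closed balls are compact.

\begin{thmA}[{\cite[Theorem 1.1]{SVZ}}]
For every domain $G\subset\Sn$ with non-empty boundary, these three
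properties are equivalent:
\begin{enumerate}
\item[(i)] $\mu_G$ is a metric and $(G,\mu_G)$ is proper;
\item[(ii)] $\mu_G$ is a metric and $(G,\mu_G)$ is complete;
\item[(iii)] the M-condition holds at every point of $\pa G$.
\end{enumerate}
\end{thmA}

The proof in \cite{SVZ} has three main parts. If the M-condition fails at
$x_0$, some continuum of finite capacity reaches $x_0$. First, a
decomposition of curve families modelled on \cite[Lemma 3.5]{Mar} shows that
the part of this continuum near $x_0$ has small capacity. Second, a Cauchy
sequence is extracted by an inductive construction of nested connected sets;
this is delicate because the continuum need not be locally connected. Third,
the implication (iii)$\Rightarrow$(i) is reduced to a theorem of Martio
\cite[Theorem 3.4]{Mar}, which is quoted without proof.

We replace all three parts by a single lemma, in which the given continua are
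discarded and a straight segment is found by Fubini's theorem. The outcome is
the following pointwise statement, from which Theorem A follows in a few
lines.

\begin{thm}\label{thm:point}
Let $G\subset\Sn$ be a domain and let $x_0\in\pa G\setminus\{\infty\}$.
The following are equivalent:
\begin{enumerate}
\item[(a)] the M-condition fails at $x_0$;
\item[(b)] $\liminf_{x\to x_0}\mu_G(a,x)<\infty$ for some $a\in G$;
\item[(c)] for almost every unit vector $\theta$, the segment
$I_r=\{x_0+s\theta:0<s\le r\}$ lies in $G$ for small $r>0$, and
$\mM(\Delta(I_r,\pa G;G))\to0$ as $r\to0$.
\end{enumerate}
\end{thm}

Besides the elementary properties of the modulus, the proof of
Theorem~\ref{thm:point} uses only the equality of modulus and capacity and
the Sobolev inequality on a sphere. No result of \cite{SVZ} or \cite{Mar} is
used in this paper, and our account of \cite{Mar} follows \cite{SVZ}.

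The individual devices have a long history. Estimating a function sphere by
sphere is the method of F.~W.~Gehring \cite{Ge}, and patching test functions
over consecutive rings is customary for criteria of Wiener type. Martio's
condition was related to capacity density conditions by O.~Martio and
J.~Sarvas \cite{MS}. S.~Ma and J.~Qing \cite{MQ}, extending work of M.~Arsove
and A.~Huber \cite{AH}, tested the completeness of conformal Riemannian
metrics along a ray that avoids a thin set. Here we must also bound the
capacity of the ray.

Section 2 lists the standard facts that we need. The lemma is proved in
Section 3, and the two theorems are deduced in Section 4.

\section{Preliminary notation and results}

Throughout, $n\ge2$ and $G$ is a domain in $\Sn$ with $\pa G\ne\emptyset$.
Open balls and spheres are denoted by $B^n(x,r)$ and $S^{n-1}(x,r)$. The unit
sphere is $S$, and its area is $\omega_{n-1}$.

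\begin{nonsec}{\bf Modulus.}\label{ss:mod}
A Borel function $\rho\ge0$ is \emph{admissible} for a curve family $\Gamma$
if $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable $\gamma\in\Gamma$.
The \emph{modulus} $\mM(\Gamma)$ is the infimum of $\int_{\R^n}\rho^n\,dm$
over such $\rho$. We use the following facts from \cite[Sections 6--8]{Va}.
The modulus is monotone, subadditive and M\"obius invariant. The non-constant
curves through a given point form a family of modulus zero. If $0<r<R$ and
each curve of $\Gamma$ meets both $S^{n-1}(x,r)$ and $S^{n-1}(x,R)$, then
\begin{equation}\label{eq:ring}
\mM(\Gamma)\le\omega_{n-1}\Big(\log\frac Rr\Big)^{1-n}.
\end{equation}
\end{nonsec}

\begin{nonsec}{\bf Capacity.}
Let $\Delta(A,\pa G;G)$ consist of the curves $\gamma:[0,1]\to\Sn$ with
$\gamma(0)\in A$, $\gamma(1)\in\pa G$ and $\gamma((0,1))\subset G$. We
abbreviate
\[
c(A)=\mM(\Delta(A,\pa G;G)).
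\]
By \ref{ss:mod}, the set function $c$ is monotone and subadditive, and it
vanishes on single points. For a compact set $K\subset G$, the equality of
modulus and capacity (\cite{Zi}, \cite{He}; see
\cite[Proposition II.10.2]{Ri} or \cite[Theorem 9.6]{HKV}) states that
\begin{equation}\label{eq:cap}
c(K)=\inf\Big\{\int_{\R^n}|\nabla u|^n\,dm:\
u\in C_0^\infty(G),\ u=1\text{ on }K\Big\}.
\end{equation}
Here $u$ is extended by zero outside $G$. Both sides are M\"obius invariant,
so the case $\infty\in G$ is included.
\end{nonsec}

\begin{nonsec}{\bf Sobolev inequality on the sphere.}
Since $n>\dim S$, the oscillation of a smooth function $f$ on $S$ is at most
a dimensional constant times $\|\nabla_S f\|_{L^n(S)}$, where $\nabla_S$ is
the tangential gradient. This is Morrey's inequality, known in this setting
as Gehring's oscillation lemma \cite{Ge,Mo}. In particular,
\begin{equation}\label{eq:sob}
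\int_S|f|^n\,d\theta\le C_n\int_S|\nabla_S f|^n\,d\theta
\qquad\text{if $f$ has a zero on $S$.}
\end{equation}
\end{nonsec}

\section{Modulus and M-domains}

A \emph{continuum} is a compact connected set with more than one point.

\begin{defn}[\cite{Mar,SVZ}]
The \emph{M-condition} holds at $x_0\in\pa G$ if $c(K)=\infty$ for every
continuum $K$ with $x_0\in K\subset G\cup\{x_0\}$. When it holds at all
boundary points, $G$ is an \emph{M-domain}.
\end{defn}

The next lemma carries the whole proof. The sets $K_r$ in it need be neither
connected nor nested.

\begin{lem}\label{lem:ray}
Let $0\in\pa G$, $r_0>0$ and $L<\infty$. Suppose that for each $r\in(0,r_0)$
there is a compact set $K_r\subset G$ with $c(K_r)\le L$ which meets all the
spheres $S^{n-1}(0,s)$, $r\le s\le r_0$. Then, for almost every $\theta\in S$,
the segment $I_r=\{s\theta:0<s\le r\}$ lies in $G$ for small $r$, and
$c(I_r)\to0$ as $r\to0$.
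\end{lem}

\begin{proof}
After a dilation we have $r_0=1$. The coordinates $x=e^{-t}\theta$ identify
$\R^n\setminus\{0\}$ conformally with the cylinder $Z=\R\times S$, so
$\int|\nabla f|^n$ has the same value in the Euclidean metric and in the
product metric of $Z$. Using the product metric, put
\[
N(f;\alpha,\beta)=\int_\alpha^\beta\!\!\int_S
\big(|f|^n+|\nabla f|^n\big)\,d\theta\,dt .
\]
Let $\mathcal F$ be the set of smooth functions on $Z$ that equal $1$ on
$Z\setminus G$.

\smallskip
\emph{Step 1: finite cylinders.}
Given an integer $j\ge1$, apply \eqref{eq:cap} to $K_r$ with $r=e^{-j-1}$.
We obtain $u_j\in C_0^\infty(G)$ with $u_j=1$ on $K_r$ and
$\int|\nabla u_j|^n\le L+1$. The function $v_j=1-u_j$ belongs to $\mathcal F$
and has a zero on each sphere $\{t\}\times S$, $0\le t\le j+1$. Integrating
\eqref{eq:sob} with respect to $t$ gives
\[
N(v_j;0,j+1)\le(C_n+1)(L+1)=:L'.
\]

\smallskip
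\emph{Step 2: the infinite cylinder.}
For $k\ge1$ let $a_k=\inf_{f\in\mathcal F}N(f;k-1,k+1)$. No point lies in
more than two of the intervals $(k-1,k+1)$, so for every $j$
\[
\sum_{k=1}^j a_k\le\sum_{k=1}^jN(v_j;k-1,k+1)\le2L'.
\]
Thus $\sum a_k<\infty$. Choose $f_k\in\mathcal F$ with
$N(f_k;k-1,k+1)\le a_k+2^{-k}$. Fix $\varphi\in C_0^\infty((-1,1))$ with
$\sum_{k\in\mathbb Z}\varphi(t-k)\equiv1$, and set
\[
w(t,\theta)=\sum_{k=1}^\infty\varphi(t-k)f_k(t,\theta).
\]
Then $w$ is smooth, and
\begin{equation}\label{eq:one}
w(x)=1\qquad\text{if $x\notin G$ and $0<|x|\le e^{-1}$.}
\end{equation}
Near any point at most two terms of the sum are non-zero. Hence the product
rule gives, with $C$ depending only on $n$ and $\varphi$,
\begin{equation}\label{eq:finite}
N(w;0,\infty)\le C\sum_{k=1}^\infty(a_k+2^{-k})<\infty .
\end{equation}

\smallskip
\emph{Step 3: the segment.}
By \eqref{eq:finite} and Fubini's theorem, for almost every $\theta$ the
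function $g(t)=w(t,\theta)$ satisfies $g,g'\in L^n(0,\infty)$. Fix such a
$\theta$. The function $|g|^n$ is integrable on $(0,\infty)$, and so is its
derivative by H\"older's inequality. Therefore $g(t)\to0$ as $t\to\infty$.
Let $r\le e^{-2}$ be so small that $w\le1/2$ on $I_r$. Then $I_r\subset G$ by
\eqref{eq:one}.

We return to the Euclidean metric and consider the curves of
$\Delta(I_r,\pa G;G)$. Those through $0$ have modulus zero. Those that meet
$S^{n-1}(0,\sqrt r)$ also meet $S^{n-1}(0,r)$, so \eqref{eq:ring} applies to
them. Each remaining curve stays in $D_r=\{x:0<|x|<\sqrt r\}$. It starts
where $w\le1/2$ and, by \eqref{eq:one}, ends where $w=1$. Thus
$2|\nabla w|\chi_{D_r}$ is admissible for the remaining curves, and
\[
c(I_r)\le\omega_{n-1}\Big(\log\frac1{\sqrt r}\Big)^{1-n}
+2^n\int_{D_r}|\nabla w|^n\,dm .
\]
By \eqref{eq:finite}, the right side tends to $0$ with $r$.
\end{proof}

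\section{Modulus metric}

\begin{defn}[{\cite[Section 8]{Vu}}]
For $x,y\in G$, let $\mu_G(x,y)$ be the infimum of $c(K)$ over the images $K$
of curves in $G$ from $x$ to $y$.
\end{defn}

By \ref{ss:mod} and \eqref{eq:cap}, $\mu_G$ is a finite, M\"obius invariant
pseudometric. It is a textbook fact that $\mu_G$ either vanishes identically
or is a metric, according as $\pa G$ has zero or positive capacity
\cite[Section 8]{Vu}, \cite[Chapter 10]{HKV}. The next fact is also known
(cf.\ \cite[Section 4]{SVZ}), and it has a direct proof.

\begin{lem}\label{lem:top}
If $\mu_G$ is a metric, then it induces the usual topology of $G$.
\end{lem}

\begin{proof}
Let $x\in G$; by M\"obius invariance we may take $x\ne\infty$. Let $B$ be any
closed ball in $G$ with centre $x$. Applying \eqref{eq:ring} to the curves
from the segment $[x,y]$ to $\pa G$ shows that $\mu_G(x,y)\to0$ as $y\to x$.
As $x$ is arbitrary, $\mu_G$ is continuous by the triangle inequality.
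Conversely, a curve from $x$ to a point $y\in G\setminus B$ has a subcurve
from $x$ to $\pa B$. Hence $\mu_G(x,y)\ge\min_{z\in\pa B}\mu_G(x,z)>0$, so
$B$ contains a $\mu_G$-ball about $x$.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{thm:point}.}
We may assume that $x_0=0$.

(a)$\Rightarrow$(c). Take a continuum $K$ with $0\in K\subset G\cup\{0\}$ and
$c(K)<\infty$, and choose $r_0>0$ with $K\not\subset B^n(0,r_0)$. Being
connected, $K$ meets $S^{n-1}(0,s)$ for $0<s\le r_0$. So Lemma \ref{lem:ray}
applies with $K_r=K\setminus B^n(0,r)$ and $L=c(K)$.

(b)$\Rightarrow$(c). Take a number $L$ greater than the lower limit in (b),
and choose $r_0>0$ with $a\notin B^n(0,r_0)$. For each $r\in(0,r_0)$ there is
a curve in $G$ from $a$ to a point of $B^n(0,r)$ whose image $K_r$ satisfies
$c(K_r)<L$. Again Lemma \ref{lem:ray} applies.

(c)$\Rightarrow$(a) and (b). Fix a segment $I_r\subset G$ with
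$c(I_r)<\infty$. The continuum $K=I_r\cup\{0\}$ has $c(K)=c(I_r)$, which
gives (a). Moreover, $\mu_G(a,x)\le c(I_r)$ for all $a,x\in I_r$, which gives
(b). \qed
\end{nonsec}

\begin{nonsec}{\bf Proof of Theorem A.}
Both $\mu_G$ and the M-condition are M\"obius invariant, so any boundary
point under consideration may be taken to be finite.

(i)$\Rightarrow$(ii). A Cauchy sequence lies in a compact ball and therefore
converges.

(ii)$\Rightarrow$(iii). Suppose that the M-condition fails at $x_0\in\pa G$.
Take $\theta$ as in Theorem \ref{thm:point}(c) and put $x_k=x_0+\theta/k$ for
large $k$. For $l\ge k$ we have $\mu_G(x_k,x_l)\le c(I_{1/k})$, so $(x_k)$ is
a Cauchy sequence. Since $x_k\to x_0\notin G$, Lemma \ref{lem:top} shows that
it has no limit in $(G,\mu_G)$. This contradicts (ii).

(iii)$\Rightarrow$(i). Let $a\in G$. By Theorem \ref{thm:point},
$\mu_G(a,x)\to\infty$ as $x$ tends to any point of $\pa G$. In particular
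$\mu_G\not\equiv0$, so $\mu_G$ is a metric, and it induces the usual topology
by Lemma \ref{lem:top}. Each ball $\{x\in G:\mu_G(a,x)\le R\}$ is closed in
$G$ and does not accumulate at $\pa G$. It is therefore closed in $\Sn$, and
hence compact. \qed
\end{nonsec}

\begin{rem}
Martio's theorem, in the form used in \cite{SVZ}, is a by-product. Fix
$a\in G$ and a finite point $x_0\in\pa G$, and let $L(r)$ be the infimum of
$c(K)$ over the continua $K\subset G$ that contain $a$ and meet
$S^{n-1}(x_0,r)$. The theorem says that the M-condition holds at $x_0$ if and
only if $L(r)\to\infty$ as $r\to0$. If $\liminf_{r\to0}L(r)<\infty$, then
Lemma \ref{lem:ray} gives (c), and hence (a), of Theorem \ref{thm:point}.
Conversely, if (a) holds and $\theta$ is as in (c), then
$L(r)\le\mu_G(a,x_0+r\theta)$ stays bounded as $r\to0$.
\end{rem}

\end{document}
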